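\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ke}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\eu}{\mathbf{e}}

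\begin{document}

\title{Quasimap Wall-crossing by Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Ciocan-Fontanine and Kim comparing the virtual classes of $\ke$-stable quasimaps to a projective complete intersection on the two sides of a wall. One argument covers all genera, numbers of markings, and multidegrees. The moduli space below the wall is degenerated to a union of pieces, one for each term of the formula, and the truncated $I$-function comes out of the projective bundle formula. Torus localization is not used.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $V$ be a complex vector space of dimension $n+1$ and let $X\subset\PP(V)$ be a nonsingular complete intersection, with equations $\varphi=(\varphi_1,\dots,\varphi_r)$ of degrees $l_1,\dots,l_r$, where $r\leq n$. For each rational $\ke>0$, the $\ke$-stable quasimaps to $X$ of genus $g$ and degree $d$, with $k$ markings, form a proper Deligne-Mumford stack $Q^\ke_{g,k}(X,d)$ which has a virtual class, see \cite{CKM}. Large values of $\ke$ give stable maps. When $\ke$ decreases through a wall $1/m$, rational tails of degree $m$ are replaced by base-points of length $m$.

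The effect of a wall on the virtual class was determined by Ciocan-Fontanine and Kim in \cite{CK}. Their theorem relates Gromov-Witten invariants to quasimap invariants in every genus, by a change of variables read off from the small $I$-function. In this paper we obtain it from the deformation invariance of the virtual class in a single family over $\AAA^1$.

\subsection{Geometric wall-crossing}
Fix a positive integer $m$, and let $\ke_+>1/m\geq\ke_-$ lie in the two chambers which meet at $1/m$. We write $Q^\pm$ for $Q^{\ke_\pm}$. Throughout, $2g-2+k+\ke_-d>0$, which is the condition for $Q^-_{g,k}(X,d)$ to be defined.

For $A=\{1,\dots,|A|\}$ with $0\leq |A|\leq d/m$, put $d_0^A=d-|A|m$. There are morphisms
\[
Q^+_{g,k+A}(X,d_0^A)\stackrel{c_A}{\lra}Q^-_{g,k+A}(X,d_0^A)\stackrel{b_A}{\lra}Q^-_{g,k}(X,d).
\]
The first contracts the rational tails of degree $m$, and the second turns each marking in $A$ into a base-point of length $m$, see \cite[\S3.2]{CK0}. For empty $A$, the map $b_A$ is the identity and we write $c$ for $c_A$.

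Let $H$ be the hyperplane class on $X$. The coefficient of $q^m$ in the small $I$-function of $X$ is (see \cite{Giv}, \cite[\S1.4]{CK})
\[
I_m(z)=\frac{\prod_{i=1}^r\prod_{j=1}^{l_im}(l_iH+jz)}{\prod_{j=1}^m(H+jz)^{n+1}}.
\]
Expand it as a Laurent series in $1/z$ and set
\[
\mu_m(z):=[zI_m(z)]_+\in A^*(X)_\QQ[z],
\]
where $[\ ]_+$ discards the negative powers of $z$. The following is the main theorem of \cite{CK}. In it, $ev_a$ and $\psi_a$ are the evaluation map and the cotangent line class at the marking $a$.

\begin{Thm}\label{Main}
In $A_*(Q^-_{g,k}(X,d))_\QQ$ we have
\begin{multline*}
[Q^-_{g,k}(X,d)]^{\vir}-c_*[Q^+_{g,k}(X,d)]^{\vir}=\\
\sum_{|A|\geq1}\frac{1}{|A|!}(b_A)_*(c_A)_*\left(\prod_{a\in A}ev_a^*\mu_m(z)|_{z=-\psi_a}\cap[Q^+_{g,k+A}(X,d_0^A)]^{\vir}\right).
\end{multline*}
\end{Thm}

\subsection{The degeneration}
We allow both tails of degree $m$ and base-points of length $m$. These tails form a divisor $E$ in the universal curve. We add to the quasimap a section $y$ of $\cO(-E)$, and require that $y$ be nonzero at every base-point of length $m$. The image of $y$ in $\cO$ is a constant $t$, so the resulting moduli space is a family over $\AAA^1$.

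When $t\neq0$ there are no tails of degree $m$ and $y$ has no zeros, so the fiber is $Q^-_{g,k}(X,d)$. When $t=0$, the section $y$ is supported on some set $A$ of tails, and what remains after removing them is $\ke_+$-stable. Each removed tail, with its part of $y$, moves in a weighted projective bundle. There the equations of $X$ contribute the numerator of $I_m(z)$, the coordinates of the bundle contribute the denominator, and integration over the fiber gives
\[
\text{coefficient of $z^{-1}$ in }\ \frac{zI_m(z)}{z+\psi_a}\ =\ \mu_m(-\psi_a).
\]
Different tails move independently, which accounts for the product in Theorem \ref{Main}.

\subsection{Relation with earlier work}
The proof in \cite{CK} embeds the moduli spaces in smooth stacks and follows their normal cones through MacPherson's graph construction. The correcting class is then identified by localization on a graph space, and $(g,k)=(1,0)$ is handled separately. Clader, Janda, and Ruan \cite{CJR} gave a second proof for $k\geq1$, by localization on a twisted graph space.

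The closest proof is that of Zhou \cite{Zhou}, which applies to general GIT quotients. He too allows tails and base-points together and adds a datum at the nodes of the tails, and we take this starting point from him. His datum is one parameter for all the tails. To get a Deligne-Mumford master space he first blows up the stack of curves repeatedly (``entangled tails''), and after virtual localization the resulting boundary terms are used to convert a residue of a product into a product of residues. The section $y$ gives each tail its own parameter $y_j$, subject to $s_jy_j=t$, where $s_j$ smooths the node. This removes the need for the blow-ups, the localization, and the resummation. The stack of quasimaps to projective space on the wall, with no extra datum, is studied by Stephens \cite{St}.

The section $y$ is adapted from the scaled curves of Ma'u and Woodward \cite{MW} and the scaled gauged maps of Woodward and of Gonz\'alez, Solis, and Woodward, see \cite{GSW}. Indeed, $\cO(E)$ is the relative dualizing sheaf of the contraction of the tails, so that $1/y$ plays the role of their scaling. They use scalings to compare gauged maps from a fixed smooth curve with a graph space, and their special fiber has the same shape as ours. That weighted projective spaces govern a single wall is known from the genus zero blow-up descriptions in \cite{MM, Toda}. Our contribution is to scale only the tails which are contracted at one wall, over a varying nodal curve, and to deduce Theorem \ref{Main} from this.

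\subsection{Final remarks}
The proof uses the construction of the moduli spaces and of the maps $b_A$ and $c_A$, together with general intersection theory. It uses no wall-crossing or mirror theorem, even in genus zero. Our treatment of properness and of the correcting class relies on homogeneous coordinates, and we do not reprove Zhou's theorem for other targets.

\section{Virtual classes and rational tails}

\subsection{Overview}
This section collects standard material. We place both moduli spaces over one smooth stack $\fB$ of curves with a line bundle, write their virtual classes as pull-backs of $[\fB]$, and describe the divisor of tails.

\subsection{Set-up and conventions}
Chow groups have rational coefficients and are those of \cite{Kr}. The Euler class is denoted by $\eu$, and the projection of any family of curves by $\pi$. The markings $p_1,\dots,p_k$ are left out of the notation, and $\omega_{log}=\omega_C(p_1+\dots+p_k)$.

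A \emph{quasimap} $(C,L,u)$ to $X$ consists of a prestable marked curve, a line bundle, and a section $u$ of $L\ot V$ with $\varphi(u)=0$, whose zeros are finite in number and are neither nodes nor markings. These zeros are the base-points, and the length of one is the order of vanishing of $u$. The quasimap is $\ke$-stable if $\omega_{log}\ot L^\ke$ is ample and all lengths are at most $1/\ke$.

Let $\fB$ be the stack of pairs $(C,L)$ of type $(g,k,d)$ such that $L$ has nonnegative degree on each component and $\omega_{log}\ot L^{\ke_+}$ is ample. Thus rational tails (unmarked smooth rational components with one node) have degree at least $m$, and rational components with two special points have positive degree. A rational tail of degree exactly $m$ will be called an \emph{$m$-tail}. Since $m(2g-2+k)+d>0$, the $m$-tails of a curve are disjoint, and $\omega_{log}^m\ot L$ has degree zero on them and positive degree on all other components.

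The stack $\fB$ is open in the stack of all curves with a line bundle, so it is smooth and pure dimensional. By ampleness it is of finite type and has affine stabilizers. This includes the case $(g,k)=(1,0)$.

Let $f:\fQ\ra\fB$ be the stack of all quasimaps with $(C,L)$ in $\fB$. It has two open substacks of interest:
\begin{itemize}
\item $Q^+_{g,k}(X,d)$, where all lengths are less than $m$;
\item $Q^-_{g,k}(X,d)$, where all lengths are at most $m$ and there is no $m$-tail.
\end{itemize}
From now on $Q^-$ stands for $Q^-_{g,k}(X,d)$ and $Q^+_A$ for $Q^+_{g,k+A}(X,d_0^A)$. The analogue of $\fB$ for the type $(g,k+A,d_0^A)$ is denoted by $\fB_A$.

\subsection{Virtual pull-backs}\label{POT}
The morphism $f$ is representable and has the relative perfect obstruction theory
\begin{equation}\label{obstruction}
\Big(R\pi_*\big[L\ot V\xrightarrow{d\varphi(u)}\oplus_{i=1}^rL^{l_i}\big]\Big)^\vee,
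\end{equation}
see \cite[\S4.5]{CKM}. Equivalently, it is the restriction to $\fQ$ of the relative cotangent complex of the derived stack obtained by forming both the space of sections $u$ and the zero locus of $\varphi(u)$ in the derived sense (see \cite{STV} for this description of obstruction theories).

Consider stacks of finite type with affine stabilizers. A morphism $f:F\ra G$ of Deligne-Mumford type with a relative perfect obstruction theory has a virtual pull-back $f^!:A_*(G')\ra A_*(F\times_GG')$ for each $G'\ra G$. We keep the notation $f^!$ after restricting to an open substack of $F\times_GG'$. The following properties are established in \cite[\S\S3--4]{Man}.
\begin{enumerate}
\item[(V1)] $f^!$ commutes with flat pull-back, with push-forward along projective (in particular, finite) morphisms, and with Gysin maps of regular embeddings.
\item[(V2)] $(f_2\circ f_1)^!=f_1^!f_2^!$, provided the three obstruction theories form a distinguished triangle mapping to the triangle of relative cotangent complexes.
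\item[(V3)] For a smooth morphism with its cotangent bundle, $f^!$ is the flat pull-back. For the inclusion of the zero locus of a section of a vector bundle $\cR$, with obstruction theory $\cR^\vee[1]$, it is the localized Euler class, so that $f_*f^!\alpha=\eu(\cR)\cap\alpha$.
\end{enumerate}
By definition, the virtual classes of $Q^\pm_{g,k}(X,d)$ are the restrictions of $f^![\fB]$.

\subsection{The divisor of tails}\label{tails}
Take a point of $\fB$ with $m$-tails $T_1,\dots,T_h$. In a smooth chart $U\ra\fB$ around it, the smoothing parameters $s_1,\dots,s_h$ of their nodes are part of a system of \'etale coordinates. The universal curve $\fC_U$ is nonsingular, and on it
\[
\operatorname{div}(s_j)=E_j+E_j',
\]
where $E_j$ is the family of tails deforming $T_j$ and $E_j'$ is the family of complementary subcurves.

An $m$-tail can only specialize to an unmarked rational tree of degree $m$, attached at one node. An end of this tree already has degree at least $m$. It is therefore the only end, and any other component would have two special points and degree zero. So the tree is again an $m$-tail. Hence, after shrinking $U$, the disjoint divisors $E_1,\dots,E_h$ contain all the $m$-tails over $U$. Their sums define a Cartier divisor $E$ on the universal curve over $\fB$, and $\cO(E)$ has degree $-1$ on each $m$-tail. On an arbitrary family in $\fB$, the line bundle $\cO(-E)$ and its map to $\cO$ are defined by pull-back.

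Recall how $c$ is constructed (\cite{Toda}, \cite[\S3.2.2]{CK0}; see also \cite[\S3.2]{St}). A high power of $\omega_{log}^m\ot L$ defines, in families, the contraction $\kappa:C\ra\bar C$ of the $m$-tails. The bundle $L(mE)$ is trivial on them, so it descends together with its sections:
\begin{equation}\label{contraction}
\kappa^*\bar L=L(mE),\qquad \kappa^*\bar u=\text{the image of $u$ in }L(mE)\ot V.
\end{equation}
Each $m$-tail becomes a base-point of $\bar u$ of length exactly $m$. If all base-points of $u$ have length at most $m$, then $(\bar C,\bar L,\bar u)$ lies in $Q^-$.

\section{Proof of Theorem \ref{Main}}

\subsection{Overview}
We define the family $\cQ\ra\AAA^1$ in \S\ref{scaled} and describe its special fiber in \S\ref{boundary}. In \S\ref{properness} we show that $\cQ$ is proper over $Q^-\times\AAA^1$. Comparing two fibers in \S\ref{degeneration} gives the theorem up to an integral over the moduli of a single tail, which is evaluated in \S\ref{identification}.

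\subsection{Scaled quasimaps}\label{scaled}
A \emph{scaling} of a family $(C,L)$ in $\fB$ is a section $y$ of $\cO(-E)$ on $C$. Let $\fS\ra\fB$ be the stack of triples $(C,L,y)$. The image of $y$ in $\cO_C$ is a function on the base of the family, and defines
\[
t:\fS\lra\AAA^1.
\]

\begin{Lemma}\label{local}
Over a chart $U$ as in \S\ref{tails}, the stack $\fS$ is the subscheme of $U\times\AAA^{h+1}$ with equations
\begin{equation}\label{equations}
s_jy_j=t,\qquad j=1,\dots,h,
\end{equation}
where $y_1,\dots,y_h,t$ are the coordinates on $\AAA^{h+1}$. Near $E_j$ the scaling is $y_j$ times the section $s_j$ of $\cO(-E_j)$.
\end{Lemma}

\begin{proof}
As a section of $\cO(-E_j)$, the function $s_j$ has divisor $E_j'$, so it is not identically zero on any fiber. On a fiber where $s_j\neq0$, the bundle $\cO(-E_j)$ is trivial. On any other fiber it has degree one on the tail, and on the rest of the curve it is the ideal sheaf of the node. In both cases its space of sections is one dimensional. By cohomology and base change, $\pi_*\cO(-E_j)$ is freely generated by $s_j$, and this remains so after any base change.

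Since the $E_j$ are disjoint, a section of $\cO(-E)$ on any family over $U$ is a section $t$ of $\cO$ together with a lift to each $\cO(-E_j)$. The lemma follows.
\end{proof}

Up to a smooth factor, \eqref{equations} is the fiber product over $\AAA^1$ of $h$ copies of the flat family $sy=t$. Therefore $\fS$ is pure dimensional and flat over $\AAA^1$. Its fiber over $t=0$ is reduced, being locally a product of $h$ pairs of crossing lines and a smooth factor.

\begin{Def}
The stack $\cQ\subset\fQ\times_\fB\fS$ of \emph{stable scaled quasimaps} consists of the $(C,L,u,y)$ such that every base-point has length at most $m$, and $y$ is nonzero at every base-point of length $m$.
\end{Def}

The points of the universal curve at which this condition fails form a closed set, so $\cQ$ is an open substack. The contraction \eqref{contraction} gives a morphism
\[
\bar c:\cQ\lra Q^-.
\]
Where $t\neq0$, the equations \eqref{equations} exclude $m$-tails, and $y=t$ has no zeros. Hence
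\begin{equation}\label{general fiber}
(\bar c,t):\cQ|_{t\neq0}\stackrel{\cong}{\lra}Q^-\times(\AAA^1\setminus\{0\}).
\end{equation}

\subsection{Boundary strata}\label{boundary}
Let $\fS_A$ parametrize objects of $\fS$ together with distinct $m$-tails $T_a$, labelled by $a\in A$, such that $y$ vanishes on the complementary subcurve $C_0$. Let $\nu_A:\fS_A\ra\fS|_{t=0}$ forget the labels. In the chart \eqref{equations}, $\fS_A$ is the disjoint union, over the injections $A\hookrightarrow\{1,\dots,h\}$, of the branches
\[
\{t=0,\quad s_j=0\text{ for }j\in A,\quad y_j=0\text{ for }j\notin A\}.
\]
Thus $\nu_A$ is finite. Every branch of the reduced fiber $\fS|_{t=0}$ arises for exactly one value of $|A|$, and then $|A|!$ times. We obtain the equality of cycles
\begin{equation}\label{special fiber}
[\fS|_{t=0}]=\sum_{|A|\geq0}\frac{1}{|A|!}(\nu_A)_*[\fS_A].
\end{equation}

Mark the nodes $p_a=T_a\cap C_0$ on $C_0$. The fiber of $\cO(-E)$ at $p_a$ is $T^*_{p_a}C_0$. As $\cO(-E)$ has degree one on $T_a$, a section over $T_a$ which vanishes at $p_a$ is the same as its derivative there. So an object of $\fS_A$ consists of
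\begin{itemize}
\item an object $(C_0,L_0)$ of $\fB_A$;
\item for each $a\in A$, a smooth pointed rational curve $(T_a,p_a)$ with a line bundle of degree $m$, whose fiber at $p_a$ is identified with that of $L_0$;
\item for each $a\in A$, an element $y_a\in T^*_{p_a}C_0\ot T^*_{p_a}T_a$.
\end{itemize}
In particular, $\fS_A\ra\fB_A$ is smooth. Our next task is to describe
\[
\cQ_A:=\cQ\times_\fS\fS_A.
\]

\subsubsection{Description of a single tail}
Let $S$ be a Deligne-Mumford stack of finite type, with a line bundle $K$ and a morphism $ev:S\ra X$. Put $\Lambda=ev^*\cO_X(1)$, and let $v_0$ be the nowhere vanishing section of $\Lambda\ot V$ which defines $ev$. Let
\[
\pr:P\lra S
\]
be the stack of the following data: a smooth pointed rational curve $(T,p)$; a line bundle $L$ of degree $m$ on $T$, with an identification $L|_p=\Lambda$; a section $u$ of $L\ot V$ with $u(p)=v_0$; and an element $y\in K\ot T_p^*T$, which must be nonzero if $u$ has a base-point of length $m$. The equations of $X$ are not imposed on $u$. They hold at $p$, so $\varphi(u)$ is a section of the vector bundle
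\[
\cR:=\oplus_{i=1}^r\pi_*\big(L^{l_i}(-p)\big)
\]
on $P$. Denote by $N$ the line bundle $T_p^*T$ on $P$.

For a graded vector bundle $F=\oplus_{j\geq1}F_j$, the \emph{weighted projective bundle} $\cP(F)$ parametrizes line bundles $N$ with a nowhere vanishing section of $\oplus_jF_j\ot N^j$. It is a Deligne-Mumford stack, smooth and proper over the base.

\begin{Lemma}\label{weighted}
Suppose there is a homomorphism $\lambda:\Lambda\ot V\ra\cO_S$ with $\lambda(v_0)=1$. Then $P\cong\cP(F)$, with universal line bundle $N$, where
\[
F_1=K\oplus\ker\lambda,\qquad F_2=\dots=F_m=\Lambda\ot V.
\]
Moreover, $\cR\cong\oplus_{i=1}^r\oplus_{j=1}^{l_im}\Lambda^{l_i}\ot N^j$.
\end{Lemma}

\begin{proof}
Given a family in $P$, choose locally a generator $\eta$ of $N$. There is an affine coordinate $w$ on $T\setminus p$ with $d(1/w)|_p=\eta$, unique up to translation. It identifies the sections of $L$ with the $\Lambda$-valued polynomials in $w$ of degree at most $m$, the value at $p$ being the coefficient of $w^m$. Write
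\[
u=v_0w^m+v_1w^{m-1}+\dots+v_m.
\]
Substituting $w+\beta$ for $w$ adds $m\beta v_0$ to $v_1$, so exactly one choice of $w$ has $\lambda(v_1)=0$. Make this choice. Then $u$ has a base-point of length $m$, that is, $u=v_0(w-\beta)^m$ for some $\beta$, if and only if $v_1=\dots=v_m=0$.

Multiplying $\eta$ by a unit $\gamma$ multiplies $w$ by $\gamma^{-1}$ and $v_j$ by $\gamma^{-j}$. Thus $v_j\ot\eta^j$ does not depend on $\eta$. The family is therefore equivalent to the line bundle $N$ and the nowhere vanishing section $(y,v_1\ot\eta,\dots,v_m\ot\eta^m)$ of $\oplus_jF_j\ot N^j$. In the same way, a section of $L^{l_i}(-p)$ is a polynomial whose coefficient of $w^{l_im-j}$ lies in $\Lambda^{l_i}\ot N^j$, for $1\leq j\leq l_im$.
\end{proof}

The homomorphisms $\lambda$ with $\lambda(v_0)=1$ form an affine bundle $S'\ra S$, and Lemma \ref{weighted} applies over $S'$. By descent, $P$ is always a Deligne-Mumford stack, smooth and proper over $S$.

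\subsubsection{Description of $\cQ_A$}
For $a\in A$, apply this construction with $S=Q_A^+$, $ev=ev_a$, and $K$ the cotangent line at the marking $a$. Let
\[
\pr_A:P_A\lra Q_A^+
\]
be the fiber product of the resulting $|A|$ stacks, and let $\cR_A$ be the direct sum of their bundles $\cR$.

On $\cQ_A$ the scaling vanishes along $C_0$. There, stability says that all lengths are less than $m$, so the restriction to $C_0$ is an object of $Q_A^+$. On $T_a\setminus p_a$ the scaling has no zeros if $y_a\neq0$ and vanishes identically otherwise. There, stability is the condition in the definition of $P$. Consequently we have a closed embedding
\[
\iota:\cQ_A\hookrightarrow P_A,
\]
which identifies $\cQ_A$ with the zero locus of the section $(\varphi(u|_{T_a}))_{a\in A}$ of $\cR_A$. In particular, $\cQ_A$ is a proper Deligne-Mumford stack.

Write $\nu_A$ also for the finite map $\cQ_A\ra\cQ|_{t=0}$. The contraction \eqref{contraction} contracts the $m$-tails of $C_0$, collapses each $T_a$ to $p_a$, and twists the line bundle by $\cO(\sum_a mp_a)$. In other words,
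\begin{equation}\label{factorization}
\bar c\circ\nu_A=b_A\circ c_A\circ\pr_A\circ\iota.
\end{equation}

\begin{Lemma}\label{splitting}
The class $[\cQ_A]^{\vir}:=f^![\fS_A]$ satisfies
\[
\iota_*[\cQ_A]^{\vir}=\eu(\cR_A)\cap\pr_A^*[Q_A^+]^{\vir}.
\]
\end{Lemma}

\begin{proof}
This is the functoriality argument behind the genus zero hyperplane principle of \cite{KKP}, applied to the tails. Put $Y_A=Q_A^+\times_{\fB_A}\fS_A$, so that $Y_A$ records $u$ on $C_0$ only. The map $\cQ_A\ra\fS_A$ factors as
\begin{equation}\label{tower}
\cQ_A\stackrel{\iota}{\lra}P_A\stackrel{\rho}{\lra}Y_A\stackrel{f_0}{\lra}\fS_A,
\end{equation}
where $f_0$ is the base change of $Q_A^+\ra\fB_A$. Since $\fS_A\ra\fB_A$ is smooth, (V1) shows that $f_0^![\fS_A]$ is the flat pull-back of $[Q_A^+]^{\vir}$ to $Y_A$.

For $l\geq1$, restriction to $C_0$ gives a distinguished triangle
\[
\oplus_{a\in A}\pi_*\big(L^l|_{T_a}(-p_a)\big)\lra R\pi_*L^l\lra R\pi_*(L^l|_{C_0}),
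\]
whose first term is a vector bundle because $H^1(\PP^1,\cO(lm-1))=0$. For $l=1$ it says that the extensions of $u$ from $C_0$ to $C$ form an affine bundle. The stack $P_A$ is open in this bundle, so $\rho$ is smooth. For $l=l_i$ it says that imposing $\varphi(u)=0$ on $C$ is the same as imposing it on $C_0$ and then taking the zero locus of the remaining section of $\cR_A$.

Being consequences of the triangle, both statements hold for the derived stacks of \S\ref{POT}. So \eqref{tower} is the truncation of a sequence of derived stacks, whose relative cotangent complexes restrict to $\cR_A^\vee[1]$, to $\Omega_\rho$, and to \eqref{obstruction} for $C_0$. That of the composition restricts to \eqref{obstruction} for $C$. Their transitivity triangles give the compatibilities required in (V2). Hence
\[
f^![\fS_A]=\iota^!\rho^*f_0^![\fS_A]=\iota^!\pr_A^*[Q_A^+]^{\vir},
\]
and we conclude by (V3).
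\end{proof}

\subsection{Properness}\label{properness}

\begin{Prop}\label{proper}
The stack $\cQ$ is Deligne-Mumford, and $(\bar c,t):\cQ\ra Q^-\times\AAA^1$ is proper.
\end{Prop}

\begin{proof}
The stack $\cQ$ is of finite type. The map $\coprod_A\cQ_A\ra\cQ|_{t=0}$ is finite and surjective, and its source is a proper Deligne-Mumford stack. So $\cQ|_{t=0}$ has finite stabilizers and is proper. Together with \eqref{general fiber}, this proves the first claim.

For the second we use the valuative criterion. Let $R$ be a complete discrete valuation ring with algebraically closed residue field, maximal ideal $\fm$, and valuation $\val$. Let $(\bar C,\bar L,\bar u)$ be an $R$-point of $Q^-$ and let $t\in R$. The cases where $t$ is zero or a unit are covered by the preceding paragraph, so assume $0<\val(t)<\infty$. By \eqref{general fiber}, the generic point has a unique lift to $\cQ$. We must show that this lift has at most one extension over $R$, and that it has one after a finite base change.

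{\it Step 1: Reduction to one base-point.}
Let $(C,L,u,y)$ be an extension. The map $\kappa:C\ra\bar C$ is an isomorphism except that it contracts the $m$-tails of the closed fiber, each to a base-point of length $m$. Every base-point of length $m$ in the closed fiber of $\bar C$ arises in this way, because $y$ vanishes on the closed fiber away from the tails. Further,
\begin{equation}\label{forced}
L=\kappa^*\bar L(-mE),\qquad u=\kappa^*\bar u,\qquad y=t,
\end{equation}
the last two as rational sections of $L\ot V$ and $\cO(-E)$. So the extension is determined by $\kappa$. It remains to see, for each base-point $\bar x$ of length $m$ in the closed fiber, in how many ways a tail can be inserted at $\bar x$ so that \eqref{forced} is regular and stable along it.

{\it Step 2: The possible tails.}
Write $\widehat\cO_{\bar C,\bar x}=R[[x]]$. The nodal modifications of $\bar C$ at $\bar x$ which insert one rational tail $T$ are the blow-ups of the ideals
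\[
(x-\beta,\,s),\qquad \beta,s\in\fm,\quad s\neq0.
\]
We recall why. Such a blow-up has a tail with affine coordinate $w=(x-\beta)/s$, and a node with equation $(x-\beta)w^{-1}=s$. Conversely, given a modification, let $s$ be the smoothing parameter of its node and let $x=\beta$ be the image of a section through a smooth point of $T$. In the minimal resolution of the node, the fiber over $\bar x$ is a chain of $\val(s)$ curves with self-intersections $-2,\dots,-2,-1$, ending with $T$. The resolution is thus obtained from $\bar C$ by blowing up the closed point of the section $\val(s)$ times, so the modification is determined by $\beta$ and $\val(s)$.

The divisor $E$ is the exceptional divisor of the blow-up, since both are supported on $T$ and have degree $-1$ there. Away from the node its equation is $s=0$, and \eqref{forced} becomes
\begin{equation}\label{on the tail}
u=s^{-m}\bar u(\beta+sw),\qquad y=t/s.
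\end{equation}
The surface is normal along $T$, so regularity can be tested in this chart.

{\it Step 3: Determination of $\beta$ and $s$.}
Trivialize $\bar L$ and write $\bar u=\sum_{j\geq0}a_jx^j$ with $a_j\in V\ot R$. Modulo $\fm$ we have $a_0=\dots=a_{m-1}=0$ and $a_m\neq0$. Choose a linear form $\lambda$ on $V$ for which $\lambda(a_m)$ is a unit. The $(m-1)$-st derivative of $\lambda(\bar u)$ has a simple zero on the closed fiber. By Weierstrass preparation, after translating $x$ by an element of $\fm$, we may assume that this derivative is a unit times $x$. In particular, $\lambda(a_{m-1})=0$.

In \eqref{on the tail}, the coefficient of $w^{m-1}$ in $\lambda(u)$ is now a unit times $\beta/s$. If $u$ is regular, then $s$ divides $\beta$ and $(x-\beta,s)=(x,s)$. So we may take $\beta=0$, and then
\[
u=\sum_{j\geq0}a_js^{j-m}w^j,\qquad y=t/s.
\]
These sections are regular exactly when $\val(s)\leq e$, where
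\[
e:=\min\Big\{\val(t),\ \frac{\val(a_{m-1})}{1},\ \frac{\val(a_{m-2})}{2},\ \dots,\ \frac{\val(a_0)}{m}\Big\}
\]
and the valuation of a vector is the least valuation of its entries. In that case $u|_T$ is a polynomial of degree $m$ with leading coefficient $a_m$ modulo $\fm$, so the node is not a base-point. Since $\lambda(a_{m-1})=0$, it has a base-point of length $m$ if and only if all its lower coefficients vanish. Stability along $T$ therefore says that $y$ or one of the lower coefficients is nonzero modulo $\fm$, which is to say that $\val(s)=e$.

The number $e$ is rational and positive, and it becomes an integer after a ramified base change. Then exactly one ideal $(x,s)$ gives a regular and stable extension. This proves both existence and uniqueness.
\end{proof}

\subsection{The degeneration formula}\label{degeneration}

\begin{Prop}\label{degeneration formula}
In $A_*(Q^-)$ we have
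\[
[Q^-]^{\vir}=\sum_{|A|\geq0}\frac{1}{|A|!}(b_A)_*(c_A)_*(\pr_A)_*\big(\eu(\cR_A)\cap\pr_A^*[Q_A^+]^{\vir}\big).
\]
\end{Prop}

\begin{proof}
By Proposition \ref{proper}, the class $f^![\fS]\in A_*(\cQ)$ can be pushed forward to $Q^-\times\AAA^1$. Any class on $Q^-\times\AAA^1$ has the same Gysin restriction at $t=1$ and at $t=0$. These restrictions commute with proper push-forward and with $f^!$, and $\fS$ is flat over $\AAA^1$. Hence
\[
\bar c_*f^![\fS|_{t=1}]=\bar c_*f^![\fS|_{t=0}].
\]
The stack $\fS|_{t=1}$ is the open part of $\fB$ with no $m$-tails, so by \eqref{general fiber} the left-hand side is $[Q^-]^{\vir}$. By \eqref{special fiber} and (V1), the right-hand side is
\[
\sum_{|A|\geq0}\frac{1}{|A|!}\,\bar c_*(\nu_A)_*[\cQ_A]^{\vir}.
\]
Now apply \eqref{factorization} and Lemma \ref{splitting}.
\end{proof}

\subsection{Identification of the correcting class}\label{identification}
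We first recall the weighted form of the projective bundle formula. For a Laurent series in $1/z$, let $[z^{-1}]$ denote the coefficient of $z^{-1}$.

\begin{Lemma}\label{bundle formula}
Let $F$ be a graded vector bundle on $S$, with Chern roots $\xi_1,\dots,\xi_b$ of weights $n_1,\dots,n_b$, and put $\eu_F(z)=\prod_i(\xi_i+n_iz)$. Let $\pr:\cP(F)\ra S$ be the projection and let $\zeta=c_1(N)$. For $G\in A^*(S)[z]$ and $\alpha\in A_*(S)$,
\[
\pr_*\big(G(\zeta)\cap\pr^*\alpha\big)=\Big([z^{-1}]\frac{G(z)}{\eu_F(z)}\Big)\cap\alpha.
\]
\end{Lemma}

\begin{proof}
By the splitting principle we may assume that each $F_j$ is a sum of line bundles. Put $G_j=\prod_{i\leq j}(\xi_i+n_iz)$. Every $G$ is an $A^*(S)$-linear combination of $G_0,\dots,G_{b-1}$ plus a polynomial multiple of $G_b=\eu_F$. The class $G_j(\zeta)\cap\pr^*\alpha$ is the pull-back of $\alpha$ to the sub-bundle on which the first $j$ coordinates vanish. This sub-bundle is empty for $j=b$, is a gerbe of degree $1/n_b$ over $S$ for $j=b-1$, and has positive dimensional fibers for $j<b-1$. So the left-hand side is zero on multiples of $G_b$, is $\alpha/n_b$ on $G_{b-1}$, and is zero on the other $G_j$. The right-hand side has the same values.
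\end{proof}

\begin{Prop}\label{correction}
Let $\pr:P\ra S$ and $\cR$ be associated to $(S,K,ev)$ as in \S\ref{boundary}, and let $\psi=c_1(K)$. For every $\alpha\in A_*(S)$,
\[
\pr_*\big(\eu(\cR)\cap\pr^*\alpha\big)=ev^*\mu_m(z)|_{z=-\psi}\cap\alpha.
\]
\end{Prop}

\begin{proof}
Pull-back along the affine bundle $S'\ra S$ is an isomorphism on Chow groups (\cite[\S2.5]{Kr}), so we may assume that Lemma \ref{weighted} applies. Write $H$ for $c_1(\Lambda)$. Then $\eu(\cR)=G(\zeta)$, and since $\Lambda\ot V=\cO\oplus\ker\lambda$, we have
\[
G(z)=\prod_{i=1}^r\prod_{j=1}^{l_im}(l_iH+jz),\qquad
\eu_F(z)=\frac{z+\psi}{z}\prod_{j=1}^m(H+jz)^{n+1}.
\]
By Lemma \ref{bundle formula}, the push-forward is the cap product of $\alpha$ with
\[
[z^{-1}]\frac{z\,ev^*I_m(z)}{z+\psi}.
\]
Finally, $[z^{-1}]\big(z^j/(z+\psi)\big)$ equals $(-\psi)^j$ for $j\geq0$ and vanishes for $j<0$.
\end{proof}

The map $\pr_A$ is a composition of $|A|$ maps of the form $P\ra S$, one for each $a\in A$, with $ev=ev_a$ and $\psi=\psi_a$ pulled back from $Q_A^+$. Applying Proposition \ref{correction} to each in turn, together with the projection formula, gives
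\[
(\pr_A)_*\big(\eu(\cR_A)\cap\pr_A^*[Q_A^+]^{\vir}\big)=\prod_{a\in A}ev_a^*\mu_m(z)|_{z=-\psi_a}\cap[Q_A^+]^{\vir}.
\]
Substitute this in Proposition \ref{degeneration formula}. The term with $A$ empty is $c_*[Q^+_{g,k}(X,d)]^{\vir}$, and moving it to the left-hand side proves Theorem \ref{Main}. \qed

\end{document}
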